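\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\dr}{\mathsf D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cone}{\bar{\mathcal S}^+}

\title{A Rank Condition for Strong Solutions of Wishart Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a drift parameter $\alpha<p-1$, the Wishart equation on $p\times p$ matrices is known to have a weak solution exactly when $\alpha$ is an integer and the initial matrix has rank at most $\alpha$. It is shown that the solution is strong and pathwise unique if this rank is $\alpha$ or $\alpha-1$. No other rank admits a strong solution when $\alpha\le p-K$, where $K$ is an absolute constant. Strong solutions also fail to exist, from every matrix of rank at most $p-3$, for a whole interval of parameters beginning at $p-1$.
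\end{abstract}

\section{Introduction and Preliminaries}

This paper asks for which drift parameters and initial values a Wishart process is a function of the Brownian motion that drives it.

Let $\mathcal S_p$ be the symmetric $p\times p$ matrices and $\cone_p$ the positive semidefinite ones. The Wishart equation is
\begin{equation}\label{sde}
dX_t=\sqrt{X_t}\,dW_t+dW_t^\top\sqrt{X_t}+\alpha I\,dt,\qquad X_0=x_0\in\cone_p,
\end{equation}
where $\alpha\ge0$ and $W$ is a $p\times p$ Brownian matrix. Solutions are always global and take values in $\cone_p$. A solution is \emph{strong} if it is adapted to the augmented filtration of $W$. The \emph{non-central Gindikin set} $\mathcal W$ consists of the pairs $(\omega,\beta)\in\cone_p\times\mathbb R$ for which $\det(I+u)^{-\beta}e^{-\tr(u(I+u)^{-1}\omega)}$ is the Laplace transform of a probability measure on $\cone_p$; this forces $\beta\ge0$. Graczyk, Ma\l ecki and Mayerhofer settled weak existence.

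\begin{theorem}[{\cite[Theorem 1.3]{GMM}}]\label{weak}
Equation \eqref{sde} has a weak solution if and only if $(x_0,\alpha/2)\in\mathcal W$. This holds if and only if either $\alpha\ge p-1$, or $\alpha\in\{0,\dots,p-2\}$ and $\rank(x_0)\le\alpha$.
\end{theorem}

See \cite{LM} for another determination of $\mathcal W$, and \cite{May,CCK} for symmetric cones and Hilbert spaces. Less has been established about strong solutions:
\begin{itemize}
\item For $\alpha\ge p+1$ and invertible $x_0$ the boundary is not reached, and there is a unique strong solution. This is due to Bru \cite{Bru}, and was extended to general drifts and jumps by Mayerhofer, Pfaffel and Stelzer \cite{MPS}.
\item Strong solutions of the associated eigenvalue system were studied by Graczyk and Ma\l ecki \cite{GM}. The Brownian motions of that system depend on the eigenvectors of $X$, so these results do not transfer to \eqref{sde}.
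\end{itemize}

The main result shows that the rank of $x_0$, which weak existence bounds from above, is bounded from below by strong existence.

\begin{theorem}\label{main}
There is an absolute constant $K\ge2$ with the following property. Let $x_0\in\cone_p$, and suppose that $0\le\alpha\le p-K$, or that $\alpha=p-1$ and $x_0$ is singular. Then the following are equivalent:
\begin{enumerate}
\item Equation \eqref{sde} has a strong solution.
\item $\alpha$ is an integer and $\rank(x_0)\in\{\alpha-1,\alpha\}$.
\item $(x_0,\alpha/2)\in\mathcal W$ and $(x_0,\alpha/2-1)\notin\mathcal W$.
\end{enumerate}
Moreover, for every $\alpha\le p-1$, condition {\rm(ii)} implies {\rm(i)} and pathwise uniqueness.
\end{theorem}

The obstruction extends into the continuous part of the Gindikin set.

\begin{theorem}\label{window}
For each $p\ge3$ there is $\delta_p>0$ such that \eqref{sde} has no strong solution, and pathwise uniqueness fails, whenever $p-1\le\alpha<p-1+\delta_p$ and $\rank(x_0)\le p-3$.
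\end{theorem}

The constants $K$ and $\delta_p$ are not computed. Whether $K=2$ is admissible remains open: the case $\rank(x_0)\le\alpha-2$ is not decided here for the integers $p-K<\alpha\le p-2$. For $\alpha>p-1$ nothing is claimed beyond Theorem \ref{window}.

Section \ref{sec:un} proves uniqueness by means of a bounded supermartingale. Section \ref{sec:non} proves non-existence, by showing that nearby solutions repel each other on the natural scale of the small eigenvalues. The closest earlier argument is that of Luo and Zhao \cite{LZ}, who exclude strong solutions of equations with a critical self-similar drift through a positive Lyapunov exponent; see also \cite{CR} for a diffusion with no strong solution from the origin. Expressing the exponent as an average over directions goes back to Khasminskii \cite{Kh}. Negative powers of the distance were used for two-point motions by Baxendale and Stroock \cite{BS}, and Barlow \cite{Bar} obtained distinct solutions as limits of pairs that stay apart.

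\medskip
Throughout, $\|\cdot\|$ is the Frobenius norm, $x^+$ is the pseudo-inverse, and $\lambda^+(x)$ is the least positive eigenvalue. The constants $c,C>0$ may change from line to line. For It\^o processes, $\dr U$ is the drift rate, $[U,V]$ is the covariation rate, and $[U]=[U,U]$. Rates \emph{in the clock $dt/\lambda$} are the ordinary rates multiplied by $\lambda$. A Brownian matrix satisfies $dB\,M\,dB=M^\top dt$ and $dB\,M\,dB^\top=\tr(M)I\,dt$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If \eqref{sde} has a weak solution, then it has a strong solution if and only if pathwise uniqueness holds.
\item Let $\alpha\in\{1,\dots,p-1\}$ and $\rank(x_0)\le\alpha$. Almost surely $\rank(X_t)=\alpha$ for all $t>0$, and the variables $t/\lambda^+(X_t)$, $t>0$, are tight.
\item For $x,x'\in\cone_p$ one has $\|\sqrt x-\sqrt{x'}\|^2\le\sqrt p\,\|x-x'\|$. If $x,x'\ne0$, the left side is also at most $\|x-x'\|^2/\min(\lambda^+(x),\lambda^+(x'))$.
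\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $u\in\cone_p$ and $u_t=I+2(T-t)u$, the process $(\det u_t)^{-\alpha/2}e^{-\tr(X_tu_t^{-1}u)}$ is a bounded martingale on $[0,T]$, as in \cite{Bru}. This gives uniqueness in law. Extend the coefficients by zero outside the cone, so that no solution can leave it. Weak existence and pathwise uniqueness imply strong existence \cite{YW}. Uniqueness in law and strong existence imply pathwise uniqueness \cite{Ch}.

(ii) $X$ has the law of $\Gamma\Gamma^\top$, where $\Gamma$ is a $p\times\alpha$ Brownian matrix with $\Gamma_0\Gamma_0^\top=x_0$. The $p\times\alpha$ matrices of rank below $\alpha$ form finitely many submanifolds of codimension at least two, hence a polar set. Also $1/\lambda^+(X_t)\le\sum_id_i^{-2}$, where $d_i$ is the distance from the $i$th column of $\Gamma_t$ to the span of the others, and $\pr(d_i\le\epsilon\sqrt t)\le\epsilon$.

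(iii) If $(s_i,e_i)$ and $(s_j',e_j')$ are the eigenpairs of $\sqrt x$ and $\sqrt{x'}$, then $\|\sqrt x-\sqrt{x'}\|^2=\sum(s_i-s_j')^2(e_i^\top e_j')^2$, and likewise for $x-x'$. Both bounds follow, the first by the Cauchy--Schwarz inequality.
\end{proof}

Let $r=\rank(x_0)$ and $m=p-r\ge1$. On a small closed ball $\cU\subset\mathcal S_p$ about $x_0$, the spectral projection $\Pi(x)$ belonging to the $m$ smallest eigenvalues is smooth. So are $\hat x=x\Pi(x)$ and $\sqrt{x-\hat x}$, and the latter equals $\sqrt x-\sqrt{\hat x}$ on the cone.

\begin{lemma}\label{split}
Let $M$ be the martingale part of a solution $X$, and $\Pi=\Pi(X)$. While $X\in\cU$,
\[
d\hat X=\sqrt{\hat X}\,dW\,\Pi+\Pi\,dW^\top\sqrt{\hat X}+D\Pi(dM)\hat X+\hat X\,D\Pi(dM)+b(X)\,dt,
\]
where $b$ is smooth and $b(x)=(\alpha-r)\Pi(x)+O(\|\hat x\|)$.
\end{lemma}

\begin{proof}
The derivative of $\hat x=\Pi x\Pi$ in the direction $\xi$ is $\Pi\xi\Pi+D\Pi(\xi)\hat x+\hat xD\Pi(\xi)$. This gives the martingale part, and $b$ is smooth because the generator of $X$ has affine coefficients. At a point where $\hat x=0$ one has $D\Pi(\xi)=-x^+\xi\Pi-\Pi\xi x^+$ and $\Pi\,dM\,\Pi=0$. There, $b\,dt=\alpha\Pi\,dt-\Pi\,dM\,x^+dM\,\Pi=(\alpha-r)\Pi\,dt$. In general, compare $x$ with $x-\hat x$.
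\end{proof}

\section{Pathwise Uniqueness for Wishart Processes}\label{sec:un}

Let $X,X'$ solve \eqref{sde} with the same $W$ and $x_0$. Put $H=X-X'$ and $S=\sqrt X-\sqrt{X'}$, so that
\begin{equation}\label{dH}
dH=S\,dW+dW^\top S.
\end{equation}
Suppose that $\alpha=r+1\le p-1$, so that $m\ge2$. Consider times $t>0$ at which $X,X'\in\cU$ and $H\ne0$. By Lemma \ref{basic}(ii), $\hat X=yy^\top$ and $\hat X'=y'y'^\top$ with $y,y'\ne0$. Define $\hat H=\hat X-\hat X'$, $\hat S=\sqrt{\hat X}-\sqrt{\hat X'}$ and, for $0\le\epsilon\le1/2$,
\begin{gather*}
\Sigma=\tr(\hat X+\hat X'),\qquad s=\|\hat S\|^2/\Sigma,\qquad Q_\epsilon=2\|\hat H\|^2-(1+\epsilon)(\tr\hat H)^2,\\
\ell=\log\frac1\Sigma,\qquad A_1=\log\frac{\Sigma^2}{Q_\epsilon},\qquad A_2=\log\frac{\Sigma}{\|H\|^2},\qquad\theta=2(m-2)+2s .
\end{gather*}
If $\varpi=2|y||y'|/\Sigma$ and $\varkappa$ is the squared cosine of the angle between $y$ and $y'$, then
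\[
s=1-\varpi\varkappa,\qquad Q_0=\Sigma^2(1-\varpi^2\varkappa),\qquad(\tr\hat H)^2=\Sigma^2(1-\varpi^2).
\]
Hence $s\in[0,1]$, $A_1\in[0,\infty]$ and $Q_\epsilon\asymp\|\hat H\|^2$. If $\hat H\ne0$, then $\psi=(\tr\hat H)^2/Q_0$ lies in $[0,1]$, and
\begin{equation}\label{SQ}
\frac{\Sigma\|\hat S\|^2}{Q_0}=1-\frac{(1-s)\psi}{1+\varpi}\le1-\frac{(1-s)\psi}2 .
\end{equation}

\begin{proposition}\label{rates}
There are $\epsilon\in[0,1/2]$ and $c_0\in(0,1/8]$ such that the following holds in the clock $dt/\Sigma$, up to errors $O(\Sigma^{1/4})$. One has $\dr\ell=-\theta$ and $[\ell]=4(2-s)$. For $i=1,2$, on $\{A_i\le A_{3-i}+\ell/2\}$,
\[
\dr A_i\ge2c_0\theta,\qquad[A_i]\le C,\qquad[A_i,\ell]\le-8(1-s).
\]
\end{proposition}

\begin{proof}
Put $\bar S=\sqrt{\hat X}+\sqrt{\hat X'}$. Lemma \ref{split} gives $d\Sigma=2\tr(\bar S\,dW)+(2m+O(\Sigma))dt$, and $\|\bar S\|^2=(2-s)\Sigma$. The claims about $\ell$ follow. Note also that $\|S\|\le\|\hat S\|+C\|H\|$.

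If $A_2\le A_1+\ell/2$, then $\|S\|^2\le C\Sigma^{-1/2}\|H\|^2$ by \eqref{SQ}. By \eqref{dH}, both rates of $\log\|H\|^2$ are $O(\Sigma^{1/2})$ in the given clock. Since $A_2=-\ell-\log\|H\|^2$, this settles $i=2$.

If $A_1\le A_2+\ell/2$, then $\|H\|\le C\Sigma^{-3/4}\|\hat H\|$. Lemma \ref{split} and \eqref{SQ} give
\[
d\hat H=\hat S\,dW\,\Pi+\Pi\,dW^\top\hat S+O(\Sigma^{-1/4}\|\hat H\|)\,dW+O(\Sigma^{-3/4}\|\hat H\|)\,dt .
\]
Moreover $\Pi\hat S-\hat S=O(\Sigma^{-1/4}\|\hat H\|)$ and $\Pi\hat H-\hat H=O(\Sigma^{1/4}\|\hat H\|)$, while $\hat S=O(\Sigma^{-1/2}\|\hat H\|)$. These error terms contribute $O(\Sigma^{1/4})$ to the rates of $\log Q_\epsilon$, and are now omitted. With $G=2\hat H-(1+\epsilon)\tr(\hat H)I$, It\^o's formula yields
\[
\dr Q_\epsilon=4(m-\epsilon)\Sigma\|\hat S\|^2,\quad[Q_\epsilon]=16\Sigma\|G\hat S\|^2,\quad[Q_\epsilon,\Sigma]=8\Sigma\tr(G\hat S\bar S)=8\Sigma Q_\epsilon,
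\]
where $\hat S\bar S+\bar S\hat S=2\hat H$ was used. Thus $[A_1]\le C$ and $[A_1,\ell]=8-2[\ell]=-8(1-s)$.

On a plane containing $y$ and $y'$, the eigenvalues of $G$ are $\pm\sqrt{Q_0}-\epsilon\tr\hat H$. Hence $\|G\hat S\|^2\ge(1-\epsilon\sqrt\psi)^2Q_0\|\hat S\|^2$, and
\[
\dr A_1=2\theta-\dr\log Q_\epsilon\ge2\theta-\frac{4\Sigma\|\hat S\|^2}{Q_0}\big(m-2-\epsilon+C\epsilon\sqrt\psi\big).
\]
For $m=2$ take $\epsilon=0$. For $m\ge3$, \eqref{SQ} bounds the right side from below by
\[
4s+4\epsilon+(1-s)\psi-C\epsilon\sqrt\psi\ \ge\ 4\epsilon+\psi-C\epsilon\sqrt\psi .
\]
This is at least $3\epsilon$ for a small $\epsilon>0$, and $\theta\le2m$.
\end{proof}

\subsection{Strong solutions from rank $\alpha$ and rank $\alpha-1$}

\begin{theorem}\label{unique}
If $\alpha\in\{0,\dots,p-1\}$ and $\rank(x_0)\in\{\alpha-1,\alpha\}$, then pathwise uniqueness holds for \eqref{sde}.
\end{theorem}

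\begin{proof}
For $\alpha=0$ the only solution is zero, so let $\alpha\ge1$. Lemma \ref{basic}(ii),(iii), localization and Gronwall's lemma show that $H$ stays zero after any stopping time at which $H=0$ and $\rank(X)=\alpha$. This settles the case $r=\alpha$.

Let $r=\alpha-1$. It suffices to exclude the event that $H_t\ne0$ for all small $t>0$. This event lies in $\mathcal F_{0+}$, so after conditioning it may be assumed to have probability one. Let $T$ be the first positive time at which $H=0$, or a solution reaches $\partial\cU$, or $t=1$. Shrinking $\cU$ makes $\ell$ as large as needed on $(0,T)$.

Choose a smooth even convex function $\chi$ with $\chi(u)=|u|/2$ for $|u|\ge1/2$ and $\chi(0)\le c_0/2$. Put $\xi_i=A_i/\ell$ and
\[
\xi=\tfrac12(\xi_1+\xi_2)-\chi(\xi_1-\xi_2),
\]
read as $\xi_2$ if $\xi_1=\infty$. Then $0\le\min(\xi_1,\xi_2)-\xi\le c_0/2$. Let $v\in[3,9]$ be the rate $[\ell]$ of Proposition \ref{rates}. In the clock $dt/(\Sigma\ell^2)$, the drift and variance rates of $\xi_i$ are
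\[
\ell(\dr A_i-\xi_i\dr\ell)+\xi_iv-[A_i,\ell]\quad\text{and}\quad[A_i]-2\xi_i[A_i,\ell]+\xi_i^2v,
\]
where the rates displayed are those of the proposition. The differential $d\xi$ is a convex combination of those $d\xi_i$ for which $\xi_i\le\xi_{3-i}+1/2$, plus a bounded drift coming from $\chi''$. So in the new clock, on $\{\xi\ge-c_0\}$,
\begin{equation}\label{xi}
\dr\xi\ge c_0\ell\theta+\tfrac78\xi v-C,\qquad[\xi]\le\xi^2v+C(1+|\xi|).
\end{equation}
If in addition $s\le1/2$, then $[\xi,\log\ell]\le-2$. As $[\log\ell]=v$, this gives $[\xi]\ge4/9$.

Take a large $u_0$ and then a large $\omega_0$. Let $\omega$ be a continuous function equal to $\omega_0$ on $[-c_0,u_0]$, with $\omega(u)\ge-3/(2u)$ for $u\ge u_0$ and equality for $u\ge u_0+1$. Then, on $\{\xi\ge-c_0\}$,
\begin{equation}\label{omega}
\dr\xi+\tfrac12\omega(\xi)[\xi]\ge1+\tfrac12c_0\ell\theta .
\end{equation}
For $\xi\ge u_0$ this follows from \eqref{xi} and $7/8>3/4$. For $\xi\le u_0$ it follows from $[\xi]\ge4/9$ if $s\le1/2$, and from $\theta\ge1$ and the size of $\ell$ if $s>1/2$.

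Define $F$ on $[-c_0,\infty]$ by $F'(u)=-\exp\int_0^u\omega$ and $F(\infty)=0$. This is possible because $|F'(u)|\asymp u^{-3/2}$ at infinity. Extend $F$ to the left by a constant; the resulting kink is concave. By \eqref{omega} and the It\^o--Tanaka formula, $\Phi_t=F(\xi_{t\wedge T})$, $t>0$, is a bounded nonnegative supermartingale. It therefore converges as $t\downarrow0$, and its compensator is finite. In particular $\xi_t\vee(-c_0)$ has a limit $\xi_*\le\infty$.

By \eqref{dH}, $\ex\|H_t\|^2=o(t)$. Since $\Sigma_t\ge\lambda^+(X_t)$, Lemma \ref{basic}(ii) shows that $A_2(t)\ge0$ with probability tending to one. Hence $\xi_*\ge-c_0/2$. On $\{\xi_*<\infty\}$, \eqref{omega} and the finiteness of the compensator now give
\[
\int_{0+}(1+\ell\theta)\frac{dt}{\Sigma\ell^2}<\infty .
\]
This integral controls both the drift and the quadratic variation of $\log\ell$. Stop when it reaches one, at a time $T'\le T$ which is positive on this event. Then $\log\ell_{t\wedge T'}-\log\ell_{T'}$ is bounded in $L^2$ there, which contradicts $\ell_t\to\infty$. Thus $\xi_*=\infty$ almost surely. It follows that $\Phi_{0+}=0$ and so $\Phi\equiv0$, contradicting $H\ne0$ on $(0,T)$.
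\end{proof}

\section{Non-Existence of Strong Solutions}\label{sec:non}

\subsection{Expanding pairs}

Fix integers $m\ge3$ and $1\le n\le m-1$, and put $k=m-n$. Let $\cM\subset\cone_m$ be the manifold of matrices of rank $n$. Let $\pi$ be the law of $\Gamma\Gamma^\top$ for a standard Gaussian $m\times n$ matrix $\Gamma$. For $\sigma\in\mathcal S_m$, let $\cL^\sigma\phi(x,h)$ be the drift of $\phi$ under
\begin{equation}\label{model}
dx=\sqrt x\,dB+dB^\top\sqrt x+(nI-x)\,dt,\qquad dh=\sigma\,dB+dB^\top\sigma-h\,dt .
\end{equation}
The first equation describes a Wishart process divided by time, on the logarithmic time scale, and $\pi$ is stationary for it. Suppose that $x\in\cM$ and
\begin{equation}\label{tangent}
h=\sqrt x\,\sigma+\sigma\sqrt x,\qquad v^\top\sigma v=0\quad(v\in\ker x).
\end{equation}
Then $\sigma$ is the derivative of the square root along the tangent vector $h$, and the second equation is the linearization of the first. This diffusion on the tangent bundle is the \emph{linearized flow}, and its generator is written $\cL$.

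Define a Euclidean norm by $N(h)^2=\|h\|^2-(\tr h)^2/(2m)$. The Cauchy--Schwarz inequality for $N$, applied to $h$ and $vv^\top$, shows that the squared operator norm of $h-\tr(h)I/(2m)$ is at most $(1-\frac1{2m})N(h)^2$. Therefore
\begin{equation}\label{coerc}
\cL^\sigma\log N\ge\Big(m+1-\frac1m-4+\frac2m\Big)\frac{\|\sigma\|^2}{N^2}-1\ge\frac{\|\sigma\|^2}{mN^2}-1 .
\end{equation}

The ratio $\sigma/N(h)$ is unbounded, so it is compactified. Let $\cK$ be the set of $(x,h,\tau,\varsigma)\in\cone_m\times\mathcal S_m\times[0,1]\times\mathcal S_m$ with
\[
N(h)=1,\qquad\tau^2+\|\varsigma\|^2=1,\qquad\tau h=\sqrt x\,\varsigma+\varsigma\sqrt x .
\]
If $k\ge2$, require also that $\rank(x)\le n$, and that $v^\top\varsigma v=0$ on $\ker x$ when $x\in\cM$. The set $\cK$ is closed. Let $\mathcal T$ be the smooth functions on $\mathcal S_m\times(\mathcal S_m\setminus\{0\})$ that are positively homogeneous of degree zero in $h$ and vanish for large $x$. Since $\cL^\sigma$ is quadratic in $\sigma$, the expression $\bar\cL\phi=\tau^2\cL^{\varsigma/\tau}\phi$ extends continuously to $\tau=0$.

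\begin{definition}
A finite nonzero measure $\mu$ on $\cK$ is \emph{invariant} if $\int\bar\cL\phi\,d\mu=0$ for all $\phi\in\mathcal T$. The pair $(m,n)$ is \emph{expanding} if $\int\bar\cL\log N\,d\mu>0$ for every invariant $\mu$.
\end{definition}

\begin{lemma}\label{marg}
If $\mu$ is invariant, the $x$-marginal of $\tau^2\mu$ is a multiple of $\pi$, possibly zero.
\end{lemma}

\begin{proof}
By a cutoff, invariance extends to $\phi=e^{-\tr(ux)}$ with $u$ positive definite. Put $u_t=I+2(1-e^{-t})u$ and $f_t(x)=(\det u_t)^{-n/2}\exp(-e^{-t}\tr(xu_t^{-1}u))$. Then $\partial_tf_t=\cL^\sigma f_t$, so $\int f_t\tau^2d\mu$ is constant. As $t\to\infty$, $f_t$ tends boundedly to $\det(I+2u)^{-n/2}=\int f_0\,d\pi$.
\end{proof}

\begin{proposition}\label{crit}
Let $(m,n)$ be expanding. There is $\delta=\delta(m,n)>0$ such that pathwise uniqueness fails for \eqref{sde} whenever $r=\rank(x_0)=p-m$ and either $\alpha=r+n$, or $k=1$ and $r+n\le\alpha<r+n+\delta$.
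\end{proposition}

\begin{proof}
\emph{Step 1: a corrector.} Put $D(x,h)=N(h)/(1+\tr x)^2$ and $f=\bar\cL\log D$, which is bounded and continuous on $\cK$. The drift of $\log(1+\tr x)$ has $\pi$-mean zero and tends to $-1$ as $x\to\infty$. So $\int f\,d\mu>0$ for invariant $\mu$ by Lemma \ref{marg}, and $f\ge1/m$ for large $x$ by \eqref{coerc}.

Extend $f$ by $1/m$, and each $\bar\cL\phi$ by $0$, to the one-point compactification of $\cK$. Then $f$ is lower semicontinuous, and $\sup_{\phi\in\mathcal T}\int(f+\bar\cL\phi)\,d\mu>0$ for every probability measure $\mu$. These measures form a compact convex set. The minimax theorem thus yields $\phi\in\mathcal T$ and $c_1\in(0,\frac1{3m})$ with $f+\bar\cL\phi\ge3c_1$ on $\cK$.

\emph{Step 2: pairs of points.} Let $x\ne x'$ lie in $\cone_m$, with ranks at most $n$ if $k\ge2$. Put
\[
h=x-x',\qquad\sigma=\sqrt x-\sqrt{x'},\qquad\varrho=1+\|\sigma\|^2/N(h)^2 .
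\]
As $h\to0$ with $x$ bounded, all limit points of $(x,h/N,\varrho^{-1/2},\varrho^{-1/2}\sigma/N)$ lie in $\cK$. Indeed, $h=\sqrt x\,\sigma+\sigma\sqrt{x'}$, and limits of secants of $\cM$ at a point of $\cM$ are tangent. Consequently
\[
\cL^\sigma(\log D+\phi)\ge2c_1\varrho
\]
outside a set $\{\|x\|\le C,\ N(h)\ge1/C\}$. On that set $1/D$ is bounded, and so is $\varrho$ by Lemma \ref{basic}(iii). Everywhere, both rates of $\log D+\phi$ are $O(\varrho)$. For small $\gamma>0$, the function $\Psi=(De^\phi)^{-\gamma}$ therefore satisfies $\cL^\sigma\Psi\le-\gamma c_1\varrho\Psi+C$.

Now perturb the drift and diffusion coefficients in \eqref{model}, by at most $\eta\le1$ in the first equation and $\eta N(h)$ in the second. Derivatives of $\Psi$ in $x$ and $h$ cost factors $C/(1+\tr x)$ and $C/N(h)$, so the drift of $\Psi$ changes by at most $C\eta\varrho\Psi$. Hence there are $\eta>0$ and $\beta\in(0,\gamma/12]$ such that, for all such perturbations,
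\begin{equation}\label{foster}
\dr\Psi\le-\beta\Psi+C .
\end{equation}
Set $\delta=\eta/(2\sqrt m)$.

\emph{Step 3: two solutions.} Let $\iota$ be a $p\times m$ matrix whose columns are an orthonormal basis of $\ker x_0$, and let $v$ be its first column. Fix a small $t_0$ and let $\epsilon<t_0$. Start two solutions $X,X'$ at time $\epsilon$, from $x_0$ and $x_0+\epsilon vv^\top$. They exist by Theorem \ref{weak}. They can be driven by the same $W$, by taking them conditionally independent given $W$ as in \cite{YW}.

Put $U(x)=\|x-x_0\|^2+\tr(\iota^\top x\iota)$, and let $T_1$ be the first time at which $t^{-9/10}(U(X_t)+U(X'_t))\ge1$. This nonnegative process starts below $2\epsilon^{1/10}$ and has drift at most $Ct^{-9/10}$ before $T_1\wedge t_0$. So $\pr(T_1\le t_0)\le Ct_0^{1/10}$.

Before $T_1\wedge t_0$ one has $\|X-x_0\|\le t^{9/20}$ and $\tr\hat X\le\tr(\iota^\top X\iota)\le t^{9/10}$. Define $Y=\iota^\top\hat X\iota/t$. Then $\|\hat X-t\,\iota Y\iota^\top\|\le Ct^{27/20}$, and Lemma \ref{basic}(iii) gives
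\[
\|\sqrt{\hat X}-\sqrt t\,\iota\sqrt Y\iota^\top\|\le Ct^{27/40}.
\]
The same holds for $X'$ and $Y'$, and $Y,Y'$ have rank at most $n$ if $k\ge2$. By Lemma \ref{split}, $(Y,Y-Y')$ satisfies \eqref{model} in the time $\log t$, with $dB=t^{-1/2}\iota^\top dW\iota$ and $\sigma=\sqrt Y-\sqrt{Y'}$, up to perturbations. These consist of terms $O(t^{1/6})$ and the drift $(\alpha-r-n)I$ in the first equation.

Let $T_2$ be the first time at which $t^\beta\Psi(Y,Y-Y')\ge1$. Before $T_2$ one has $N(Y-Y')\ge ct^{1/12}$. So \eqref{foster} applies up to $T_1\wedge T_2\wedge t_0$ if $t_0$ is small. The initial value of $\Psi$ does not depend on $\epsilon$, and $t^\beta\Psi$ has drift at most $Ct^\beta$ in logarithmic time. Hence $\pr(T_2\le T_1\wedge t_0)\le Ct_0^\beta$. For a fixed small $t_0$ it follows that
\[
\pr\big(\|X_{t_0}-X'_{t_0}\|\ge c\big)\ge1/2,
\]
with $c>0$ independent of $\epsilon$.

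Keep $X$ and $X'$ constant before time $\epsilon$. The coefficients of \eqref{sde} are continuous with linear growth. So the laws of $(X,X',W)$ are tight, and any limit as $\epsilon\to0$ consists of two solutions from $x_0$ with a common Brownian motion and filtration. The last inequality passes to the limit.
\end{proof}

\subsection{Kernels of large dimension}

\begin{proposition}\label{large}
There is an absolute constant $K$ such that $(m,n)$ is expanding whenever $n\ge2$ and $k\ge K$.
\end{proposition}

Let $k\ge2$ and let $\mu$ be invariant. By \eqref{coerc}, $\bar\cL\log N>0$ on $\{\tau=0\}$. So one may assume that $\nu=\tau^2\mu$ is a probability measure, with expectation $\ex$, and it suffices to show that
\[
\Lambda:=\ex\,\cL\log N^2>0 .
\]
Over $\cM$ one has $\tau>0$, and $\sigma=\varsigma/\tau$ satisfies \eqref{tangent}. By Lemma \ref{marg}, $\nu$ is thus a measure on the unit tangent bundle of $\cM$, with $\ex\,\cL\phi=0$ for smooth compactly supported $\phi$. By Echeverr\'\i a's theorem \cite[Theorem 4.9.17]{EK}, such a measure is stationary for the linearized flow, projected to that bundle. An integrable increment of a stationary process has mean zero. Therefore
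\begin{equation}\label{stat}
\ex\,\cL\phi=0,\qquad\Lambda=\ex\,\cL\log V
\end{equation}
for smooth $\phi$ and $V>0$ that are homogeneous in $h$ of degrees $0$ and $2$, provided both rates of $\phi$ and $\log V$ are integrable. Below, these rates are bounded by a multiple of a fixed power of $\|x\|+\|x^+\|$. By \eqref{tail} they are integrable once $k$ exceeds an absolute constant.

Write $x=\Gamma\Gamma^\top$ and $h=\dot\Gamma\Gamma^\top+\Gamma\dot\Gamma^\top$ with $m\times n$ matrices, and decompose $\dot\Gamma=Z+\Gamma L$ with $\Gamma^\top Z=0$. Put
\begin{equation}\label{coord}
J=(\Gamma^\top\Gamma)^{-1},\quad R=\sqrt J,\quad M=ZR,\quad q=M^\top M,\quad\rho=\tr q,\quad a=L+L^\top,
\end{equation}
and let $E$ be the symmetric solution of $R^{-1}E+ER^{-1}=-a$. Here $M$ measures the rotation of the range of $x$, and $a$ the change of $x$ within its range. Their dynamics are given in Lemma \ref{flow}. Taking the trace in \eqref{dq} gives, with $j$ the largest eigenvalue of $J$,
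\begin{equation}\label{rho}
\cL\rho=k\|E\|^2+2\tr(qJ),\qquad[\rho]\le8\rho\,e,\qquad e:=j\rho+\|E\|^2 .
\end{equation}
Proposition \ref{large} follows from the next two lemmas, since the first leaves only finitely many values of $n$.

\begin{lemma}
If $\min(n,k)$ exceeds an absolute constant, then $\Lambda>0$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $\Theta=RaR=-(RE+ER)$ and $\Xi=\|\Theta\|^2=\tr(aJaJ)$. In an eigenbasis of $R$ one sees that $\|RE\|^2\le\Xi\le4j\|E\|^2$. By Lemma \ref{flow}, the differentials $d\vartheta=R\,da\,R$ and $d\zeta=R^{-1}dJ\,R^{-1}$ are
\begin{align*}
d\vartheta&=\big(R^3dB_3^\top M+J\,dB_4MR+J\,dB_1E+(k-1)R^3E\,dt\big)+\text{transpose},\\
d\zeta&=-(dB_1R+R\,dB_1^\top)+\big(\tr(J)I-(k-2)J\big)dt .
\end{align*}
The dilation omitted in that lemma adds $2\Xi\ge0$ to the drift of $\Xi$. Now
\[
d\Xi=2\tr(\Theta\,d\vartheta)+2\tr(\Theta^2d\zeta)+\tr(d\vartheta^2)+\tr(\Theta\,d\zeta\,\Theta\,d\zeta)+4\tr(\Theta\,d\vartheta\,d\zeta).
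\]
The first two terms have total drift at least $-6kj\Xi$. For the others,
\begin{align*}
\tr(d\vartheta^2)/dt&\ge2\rho\tr J^3+2\|E\|^2\tr J^2,\\
\tr(\Theta\,d\zeta\,\Theta\,d\zeta)/dt&=2\|R\Theta\|^2+2\tr\Theta\,\tr(J\Theta),\\
d\vartheta\,d\zeta/dt&=-JER-\tr(ER)J-\tr(J)ER-ER^3 .
\end{align*}
Since $\tr\Theta=-2\tr(ER)$, the products of traces add up to $4\tr\Theta\tr(J\Theta)$. Its modulus is at most $8\|E\|(\Xi\tr J\tr J^2)^{1/2}\le2\|E\|^2\tr J^2+8\Xi\tr J$. Hence
\[
\cL\Xi\ge2\rho\tr J^3-C(kj+\tr J)\Xi,\qquad[\Xi]\le Cj^2\Xi\,e .
\]

Put $j_*=m/k^2$ and
\[
w=\frac{\epsilon}{j_*^2+\tr(J^2)/k},\qquad V=\rho+w\Xi,\qquad u=\max\Big(1,\frac j{j_*},\frac{\tr J}{kj_*}\Big).
\]
For $k\ge3$, \eqref{dJ} gives $\cL\tr J^2\le(4\tr J+2)\tr J^2$ and $[\tr J^2]=16\tr J^5$. Thus $\cL w\ge-(4\tr J+2)w$ and $[w]\le16jw^2$. Together with \eqref{rho} and $kj_*\ge1$, these bounds yield
\[
V\cL\log V\ge k\|E\|^2+2w\rho\tr J^3-C(1+wj^2)e-Ckj_*u\,w\Xi .
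\]
Note that $wj^2\le\epsilon k$. For small $\epsilon$ and large $k$, the total coefficient of $\|E\|^2$ is therefore at least $k/2$, and
\[
V\cL\log V\ge\big(2w\tr J^3-Cj(1+wj^2)\big)\rho+\Big(\frac k{8jw}-Ckj_*u\Big)w\Xi .
\]
In particular $\cL\log V\ge-Ckj_*u$ everywhere. On $\{u\le48\}$ one has $c\epsilon\le wj_*^2\le\epsilon$ and $\tr J^3\le Ckj_*^3$. Fix $\epsilon$ so small that the second bracket exceeds the first there. Then $\cL\log V\ge cj_*^{-2}\tr J^3-Cj_*$ on $\{u\le48\}$.

By \eqref{tail}, $\pr(u>12t^2)\le2t^{-k}$ for $t\ge1$, so $\ex[ku^3;u>48]\le C$ for large $k$. Since $\tr J^3\le kj_*^3u^3$, it follows that $\Lambda\ge cj_*^{-2}\,\ex\tr J^3-Cj_*$. Finally, \eqref{mom} gives
\[
\ex\tr J^3\ge\frac{(\ex\tr J^2)^2}{\ex\tr J}\ge\frac{nk}{2m}\,j_*^3\ge\frac{\min(n,k)}4\,j_*^3 .\qedhere
\]
\end{proof}

\begin{lemma}
For each $n\ge2$ there is $K(n)$ such that $\Lambda>0$ whenever $k\ge K(n)$.
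\end{lemma}

\begin{proof}
Fix $n$ and let $k\to\infty$, with an arbitrary choice of $\nu$ for each $k$. In this proof all rates refer to the generator $k\cL$. Put
\[
z=\sqrt kR-I,\quad V=\rho+\frac{\|a\|^2}8,\quad b=\frac{\|a\|^2}{8V},\quad\eta=\|z\|+\sqrt b,\quad\kappa_i=\frac{\tr q^i}{V^i}.
\]
Write $O_*(Y)$ for a term bounded by $CY(\|I+z\|+\|(I+z)^{-1}\|)^C$. By \eqref{tail} and the moment bounds for sums of independent variables, this prefactor and $\sqrt k\|z\|$ have bounded moments of each fixed order as $k\to\infty$.

One has $\sqrt kE=-a/2+O_*(\|z\|\|a\|)$. Expand Lemma \ref{flow} about $z=0$, with the dilation included. This gives
\begin{align*}
dz&=-kz\,dt-\tfrac12(dB_1+dB_1^\top)+O_*(\eta)\,dB+O_*(1+k\eta^2)\,dt,\\
da&=-ka\,dt+(dB_3^\top+dB_4)M+M^\top(dB_3+dB_4^\top)\\
&\qquad+O_*(\eta\sqrt V)\,dB+O_*\big((1+k\|z\|)\|a\|\big)\,dt .
\end{align*}
The matrix $q$ has diffusion coefficient $O_*(V)$ and drift $O_*((1+k\eta)V)$. The leading noise terms satisfy $(da)^2=2(\rho I+(n+2)q)\,dt$, and $dz\,Y\,dz=\frac12(\tr(Y)I+Y)\,dt$ for symmetric $Y$. By \eqref{rho}, the terms $\pm k\|a\|^2/4$ cancel in the drift of $V$, so that
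\begin{equation}\label{V}
\dr V/V=\tfrac{n+5}2+O_*(\eta+k\|z\|b).
\end{equation}

It follows that $\dr b=-2kb+O_*(1+k\|z\|b)$ and $[b]=O_*(b)$. Apply \eqref{stat} to $b^2$, and use $Yb^2\le b^2+Y^4$ with $Y=O_*(\|z\|)$. The result is $3k\,\ex b^2\le C(\ex b^2)^{1/2}+C/k$, so $\ex b^2=O(k^{-2})$. Hence every term $O_*(\eta+k\eta^3)$ tends to zero in $L^1$. Write $\approx$ for equality up to such terms. Note that $\kappa_1=1-b\approx1$.

Define
\[
\Upsilon=V^{-2}\big(\tfrac12\tr(qa^2)+2\tr(qzqz-q^2z^2)\big)=O_*(\eta^2).
\]
By \eqref{dq},
\[
V^{-2}\,\dr\tr q^2\approx4+8\kappa_2+k\Upsilon,\qquad V^{-i-l}[\tr q^i,\tr q^l]\approx8il\,\kappa_{i+l},
\]
and in the covariations $\tr q$ may be replaced by $V$. The equations for $z$ and $a$ give $\dr\Upsilon\approx-2k\Upsilon+2(1+\kappa_2)$ and $[\Upsilon]=O_*(\eta^2)$. So $\phi=\kappa_2+\Upsilon/2$ satisfies
\begin{equation}\label{kappa}
\dr\phi\approx5+(4-n)\kappa_2-32\kappa_3+24\kappa_2^2,\qquad[\phi]\approx32(\kappa_4-2\kappa_2\kappa_3+\kappa_2^3).
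\end{equation}
Furthermore, \eqref{stat} and \eqref{V} give
\begin{equation}\label{Lam}
k\Lambda=\tfrac{n+5}2-4\,\ex\kappa_2+o(1).
\end{equation}

Let $n\ge3$. If $\ex\kappa_2\to1$ along a subsequence, then $\kappa_2,\kappa_3\to1$ in probability, and $0=\ex\,\dr\phi\to1-n$, which is absurd. Hence $\liminf k\Lambda>0$.

Let $n=2$, and put $y=4\det(q)/V^2\in[0,1]$. Then $\kappa_2\approx1-y/2$, $\kappa_3\approx1-3y/4$ and $\kappa_4\approx1-y+y^2/8$. By \eqref{kappa}, the function $\tilde y=2(1-\phi)\approx y$ has
\[
\dr\tilde y\approx2+2y-12y^2,\qquad[\tilde y]\approx16y^2(1-y).
\]
Applying \eqref{stat} to $\tilde y$ and $\tilde y^2$ gives
\[
6\,\ex y^2=1+\ex y+o(1),\qquad10\,\ex y^3=\ex y+5\,\ex y^2+o(1).
\]
Therefore $0\le\ex[y(1-y)^2]=\frac{17}{20}\ex y-\frac14+o(1)$. By \eqref{Lam}, $k\Lambda=2\ex y-\frac12+o(1)\ge\frac3{34}+o(1)$.
\end{proof}

\subsection{Kernels of dimension one}

\begin{proposition}\label{one}
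The pair $(m,m-1)$ is expanding for every $m\ge3$.
\end{proposition}

\begin{proof}
Let $\mu$ be invariant. By \eqref{coerc} it suffices to show that $\nu=\tau^2\mu$ vanishes. Suppose instead that $\nu$ is a probability measure. With $\sigma=\varsigma/\tau$ one has
\begin{equation}\label{energy}
\int\|\sigma\|^2d\nu\le\mu(\cK)<\infty .
\end{equation}
The contradiction will come from the behaviour near matrices of rank $m-2$.

The measure $\mu$ is carried by singular $x$. For $x\in\cM$ let $v$ be a unit vector in $\ker x$. If $\tau=0$ there, then $\varsigma=\pm vv^\top$, and $\bar\cL$ is the generator $\cQ$ of $dh=vv^\top dB+dB^\top vv^\top$ with $x$ frozen. The test functions below have compact support along $\cM$, and are extended smoothly off $\cM$.

\emph{Step 1: $\nu$ follows the linearized flow.} The function $g=v^\top hv/N(h)$ vanishes $\nu$-almost everywhere. Test invariance with $\chi(x)\epsilon^2f(g/\epsilon)$, where $\chi\ge0$ is a cutoff and $f\in C_c^\infty$ equals $u^2$ near $0$. Letting $\epsilon\to0$ shows that $[g]=0$, $\nu$-almost everywhere. The coefficient of $v^\top dB\,v$ in $dg$ is $2v^\top\sigma v$, so \eqref{tangent} holds $\nu$-almost everywhere.

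\emph{Step 2: a norm adapted to the boundary.} Work in a small ball about a matrix in $\cone_m$ of rank $m-2$. Let $\lambda=\lambda^+(x)$, with unit eigenvector $e$, and put $\ell=\log(1/\lambda)$. The projections $\Pi=ee^\top+vv^\top$ and $P=I-\Pi$ are smooth on the whole ball. Define
\begin{gather*}
w=\lambda^{-1}\big(\tfrac12e^\top he,\ v^\top he,\ \tfrac12v^\top hv\big),\qquad V_0=|w|^2,\quad V_1=\|Ph\Pi\|^2,\quad V_2=\lambda\|h\|^2,\\
V=V_0+AV_1+A^2V_2,\qquad f_i=A^iV_i/V,\qquad\vartheta=w_2^2/V,
\end{gather*}
where $A\ge1$ is a constant to be chosen. Let $\lambda_i$ run over the $m-2$ large eigenvalues. It\^o's formula for eigenvalues and eigenvectors (cf.\ \cite{Bru}) gives, on $\cM$,
\begin{align*}
d\log\sqrt\lambda&=\lambda^{-1/2}e^\top dB\,e+\Big(\sum_i(\lambda-\lambda_i)^{-1}-\tfrac12\Big)dt,\\
dv&=-\sqrt{x^+}\,dB\,v-\tfrac12\tr(x^+)v\,dt,\\
de&=(\lambda I-x)^+(\sqrt x\,dB+\sqrt\lambda\,dB^\top)e-\big(\tfrac1{2\lambda}+O(1)\big)e\,dt .
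\end{align*}
Let a dot denote the derivative along $h$. For the linearized flow, $w_1=\dot\lambda/(2\lambda)$ and $w_3=0$. Also $\dot e=w_2v+\gamma_e$ and $\dot v=-w_2e+\gamma_v$, where $\gamma_e,\gamma_v$ lie in the range of $P$ and $|\gamma_e|^2+|\gamma_v|^2\asymp V_1$.

Differentiate the first two equations along $h$, and use $w_2=-e^\top\dot v$ and
\[
(\sqrt{x^+})^{\textstyle\cdot}\,e=\lambda^{-1/2}(-w_1e+w_2v+\gamma_e)+O(|\gamma_e|).
\]
The singular drifts of $w_2$ cancel: $e$ and $\dot v$ each contribute $-w_2/(2\lambda)$, and their covariation contributes $w_2/\lambda$. Pass to the clock $dt/\lambda$, rescale $B$ accordingly, and write $d\beta_{ev}=e^\top dB\,v$ and so on. Up to drift and diffusion terms $O(\sqrt{\lambda V})$,
\begin{align*}
dw_1&=-w_1d\beta_{ee}+w_2(d\beta_{ev}+d\beta_{ve})+\gamma_e^\top(dB+dB^\top)e,\\
dw_2&=-w_2d\beta_{ee}-w_1d\beta_{ev}+w_2d\beta_{vv}+\gamma_e^\top dB\,v+e^\top dB\,\gamma_v,\\
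d(Ph\Pi)&=-\sqrt\lambda\,P\sqrt x\,\sigma\sqrt{x^+}P\,dB\,\Pi .
\end{align*}
For the last line, note that $h\Pi$, $\sigma\Pi$ and $\sqrt\lambda\,h$ are $O(\sqrt V)$. Hence only $P\sigma P\,dB\,\Pi$ from $dh$, and $-PhP\sqrt{x^+}dB\,\Pi$ from $d\Pi$, contribute. Moreover $d\ell=-2d\beta_{ee}+O(\lambda)dt$. Up to terms $O(\sqrt\lambda\,V)$ it follows that
\begin{align*}
dV_0&=-2V_0d\beta_{ee}+2w_2(w_1d\beta_{ve}+w_2d\beta_{vv})+dM_0+(2V_0+2w_2^2+s_0)\,dt,\\
dV_1&=dM_1+s_1\,dt,\qquad dV_2=2V_2\,d\beta_{ee}+2V_2\,dt .
\end{align*}
Here $s_0\asymp V_1$ and $s_1\asymp\lambda\|PhP\|^2=V_2+O(\lambda V)$, with constants independent of $A$. The martingales $M_i$ are orthogonal to the $\beta$'s, and $[M_i]\le4V_is_i$. Since $f_0+f_2-(f_0-f_2)^2\ge f_1(f_0+f_2)$,
\[
\lambda\cL\log V\ge2f_1(f_0+f_2)+\frac{s_0}V(1-4f_0)+\frac{As_1}V(1-4f_1)-C\sqrt\lambda .
\]
Now $s_0/V\asymp f_1/A$, and $As_1/V\asymp f_2/A$ up to $O(\lambda)$. So for a large fixed $A$,
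\begin{equation}\label{sub}
\lambda\cL\log V\ge c(1-f_0)-C\sqrt\lambda .
\end{equation}

The quadratic form $\xi\mapsto V(x,v\xi^\top+\xi v^\top)$ has the eigenvalues $\lambda^{-2}+4A^2\lambda$, $\lambda^{-2}+2A^2\lambda$ and $A+2A^2\lambda$, the last with multiplicity $m-2\ge1$. On a small ball its trace is at least twice its largest eigenvalue. Hence $\cQ\log V\ge0$.

\emph{Step 3: the contradiction.} Let $\zeta=\log(V/N^2)$, and shrink the ball so that $\ell\ge1$ and $|\zeta|\le3\ell$. Put
\[
\phi=7\zeta+\zeta^2/\ell+\epsilon\vartheta/\ell,\qquad\mathcal E=\sqrt\lambda+\ell^{-2}+\lambda\|\sigma\|^2/N^2 .
\]
The function $7\zeta+\zeta^2/\ell$ has bounded gradient in $(\zeta,\ell)$, and its $\zeta$-derivative is at least $1$. Its It\^o term is $1/\ell$ times the variance rate of $d\zeta-(\zeta/\ell)d\ell$. The noises $\beta_{ve},\beta_{vv}$ do not occur in $d\ell$, and contribute $4\vartheta f_0$ to $[\log V]$. Both rates of $\log N$ are $O(\mathcal E)$. Thus \eqref{sub} gives
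\[
\lambda\cL(7\zeta+\zeta^2/\ell)\ge c(1-f_0)+2\vartheta f_0/\ell-C\mathcal E .
\]
The process $w_2/\sqrt V$ has bounded rates, and its coefficient of $d\beta_{ev}$ is $-w_1/\sqrt V+O(\sqrt\lambda)$. Therefore
\[
\lambda\cL\vartheta\ge f_0-C\sqrt\vartheta-C\sqrt\lambda\ge\tfrac12-C(1-f_0)-C\vartheta f_0-C\sqrt\lambda .
\]
For small $\epsilon$ it follows that $\lambda\cL\phi\ge\epsilon/(2\ell)-C\mathcal E$.

Under $\cQ$ the rates of $\log N$ are bounded. Since $w_2^2\le V$ are quadratic forms in $h$, one also has $|\cQ\vartheta|\le C\cQ V/V=C(\cQ\log V+\frac12[\log V])$. So, for small $\epsilon$,
\[
\cQ\phi\ge\cQ\log V+\frac{[\log V]}{2\ell}-\frac\epsilon\ell|\cQ\vartheta|-C\ge-C .
\]

Let $\chi\ge0$ be smooth, supported in the ball and positive at its centre, and put $\bar\nu=\chi\nu/\lambda$. By Lemma \ref{marg} and \eqref{dens}, the image of $\bar\nu$ under $\ell$ has a bounded density, which is bounded away from zero near infinity. Together with \eqref{energy}, this gives $\int\mathcal E\,d\bar\nu<\infty$ and $\int\ell^{-1}d\bar\nu=\infty$.

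Test invariance with $\chi\,\psi(\ell/T)\,\phi$, where $\psi\ge0$ is smooth, equal to $1$ on $[0,1]$ and zero beyond $2$. Recall that $\phi=O(\ell)$, and that its variance rate in the clock $dt/\lambda$ is bounded. The terms containing derivatives of $\chi$ are therefore $O(\ell\lambda^{-1/2})$, which is $\nu$-integrable. The remaining terms containing derivatives of $\psi$ are $O(\chi/(\lambda T))$ and are supported in $\{T\le\ell\le2T\}$, so their integrals are bounded. Hence $\int_{\{\ell\le T\}}\ell^{-1}d\bar\nu$ is bounded as $T\to\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{window}}

In Theorem \ref{main}, (ii) and (iii) are equivalent by Theorem \ref{weak}. For every $\alpha\le p-1$, condition (ii) gives weak existence by Theorem \ref{weak} and pathwise uniqueness by Theorem \ref{unique}. Lemma \ref{basic}(i) then gives (i).

Conversely, assume (i). By Theorem \ref{weak}, or because $x_0$ is singular, $\alpha$ is an integer and $r=\rank(x_0)\le\alpha$. Suppose that $r\le\alpha-2$, and put $m=p-r$ and $n=\alpha-r\ge2$. Then $k=p-\alpha$ is at least $K$ or equal to $1$, so $(m,n)$ is expanding by Proposition \ref{large} or \ref{one}. Proposition \ref{crit} and Lemma \ref{basic}(i) contradict (i).

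Theorem \ref{window} follows in the same way from Propositions \ref{crit} and \ref{one}, with $\delta_p=\min_{3\le m\le p}\delta(m,m-1)$.\qed

\appendix
\section{The Linearized Flow}

The notation is that of \eqref{coord}. Put $U=\Gamma R$, $P=I-UU^\top$, $Q=Z^\top Z$ and $F=ER^{-1}$. Introduce the four mutually orthogonal noises
\[
dB_1=U^\top dB^\top U,\quad dB_2=P\,dB^\top P,\quad dB_3=P\,dB^\top U,\quad dB_4=U^\top dB^\top P .
\]
The \emph{dilation} terms $-x\,dt$ and $-h\,dt$ of \eqref{model} are omitted below. They add $J\,dt$ to $dJ$ and $-Q\,dt$ to $dQ$, and do not affect $L$ or $q$.

\begin{lemma}\label{flow}
The linearized flow can be represented so that
\begin{align}
dJ&=-R(dB_1R+R\,dB_1^\top)R+\big(\tr(J)J-(k-2)J^2\big)dt,\label{dJ}\\
dL&=J\,dB_3^\top Z+R\,dB_4M+R\,dB_1F+(k-1)JF\,dt,\notag\\
dQ&=\big(Z^\top(dB_2M+dB_3F)+\text{\rm transpose}\big)+\big(k(q+F^\top F)-\tr(J)Q\big)dt .\notag
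\end{align}
In It\^o's formula for $\tr q^i$, the differential $dq$ may be replaced by
\begin{equation}\label{dq}
\begin{split}
&\big(M^\top(dB_2MR+dB_3E)+\text{\rm transpose}\big)-q(dB_1R+R\,dB_1^\top)\\
&\qquad+\big(kRqR+kE^2-(k-2)qJ\big)dt .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $\Gamma U^\top=\sqrt x$, the flow lifts to $d\Gamma=dB^\top U$ and $d\dot\Gamma=dB^\top\dot U$. Then $d(J^{-1})=R^{-1}dB_1+dB_1^\top R^{-1}+mI\,dt$, and inversion gives \eqref{dJ}.

Differentiating $\Gamma=UR^{-1}$ shows that $\dot U=M+U\Omega$, where $\Omega$ is skew and $R^{-1}L-\Omega R^{-1}$ is symmetric. Hence $(\Omega-L)R$ is symmetric, and the symmetric part of $\Omega-L$ is $-a/2$. This identifies $\Omega-L=F$.

Freeze $L$ at its current value $L_0$, and put $\Delta=\dot\Gamma-\Gamma L_0$ and $Y=\Gamma^\top\Delta$. At the current instant $\Delta=Z$ and $Y=0$, and
\[
d\Delta=dB^\top(M+UF),\qquad dY=dB_3^\top Z+R^{-1}(dB_4M+dB_1F)+mF\,dt .
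\]
Now use $L=L_0+JY$ and $Q=\Delta^\top\Delta-Y^\top JY$, together with
\[
dJ\,dY=-(n+1)JF\,dt,\qquad dY^\top J\,dY=\big(\tr(J)Q+n(q+F^\top F)\big)dt .
\]
This gives $dL$ and $dQ$. Finally $\tr q^i=\tr(QJ)^i$, and \eqref{dq} is $R\,d(QJ)R^{-1}$.
\end{proof}

\section{Inverse Wishart Matrices}

Let $J=(\Gamma^\top\Gamma)^{-1}$ for a standard Gaussian $m\times n$ matrix $\Gamma$ with $n\ge2$. Let $j$ be its largest eigenvalue, and $k=m-n$. For $k\ge4$ and $t\ge1$, \cite[Proposition 10.4]{HMT} implies
\begin{equation}\label{tail}
\pr\big(\tr J\ge12\,nt^2/k\big)\le t^{-k},\qquad\pr\big(j\ge12\,mt^2/k^2\big)\le t^{-k}.
\end{equation}
For $k\ge4$ the first two moments are \cite{vR}
\begin{equation}\label{mom}
\ex\tr J=\frac n{k-1},\qquad\ex\tr J^2=\frac{n(m-1)}{k(k-1)(k-3)} .
\end{equation}
The law $\pi$ is invariant under orthogonal conjugation. For $k=1$, the joint density of its positive eigenvalues is proportional to
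\begin{equation}\label{dens}
\prod_ie^{-\lambda_i/2}\prod_{i<l}|\lambda_i-\lambda_l|,
\end{equation}
see \cite[Section 3.2]{Mu}.

\end{document}
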